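# Comment on Repeated Experiments in Theories That Lose Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Susskind showed that one model of information loss spoils the independence of repeated experiments, and argued that one repair of it spoils energy conservation. We prove that this dilemma holds for every superscattering operator on a Fock space. If energy is conserved and distant experiments do not disturb one another, the superscattering operator is an average of information-preserving, clustering S-matrices over a unique probability measure. The converse also holds. Outcomes are independent only when there is a single S-matrix. Bose statistics for baby universes and Coleman's α-parameters thus follow from the conservation law, with no path integral or Markov assumption. For theories that keep independence and lose information, we bound how often and by how much energy conservation fails.

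---

Suppose a theory assigns a probability $P(A;B)$ to the result $B$ of an experiment with initial state $A$. Susskind [1] stressed that two things are needed before this number can be compared with an observed frequency. We take them in the following form.

1) Experiments are reproducible. The statistics of any group of experiments do not depend on what is done in other experiments far from each of them.

2) Outcomes are independent. For widely separated repetitions,

$$P(A;B_1\ldots B_N)=P(A;B_1)\cdots P(A;B_N). \tag{1}$$

The first condition forbids signals between experiments but allows correlations. We add a third, which is expected in gravity because the total energy is a surface integral at infinity.

3) Energy is conserved. The total energy has the same probability distribution in the final state as in the initial state.

We shall find all theories that obey 1) and 3). Those that also obey 2) turn out to have an ordinary S-matrix.

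Hawking [2] proposed that black holes turn pure states into mixed ones. Banks, Susskind and Peskin [3] argued that such evolution violates locality or energy-momentum conservation if it obeys a differential equation in time. In Strominger's model [4] the information leaves in identical baby universes, and Susskind [1] showed that their exchange violates eq. (1). Polchinski and Strominger [5] replied that such models decompose into the α-sectors of Coleman, Giddings and Strominger [6], with unitary scattering in each. Marolf and Maxfield [7] obtained this structure in much greater generality from the gravitational path integral (see [8] for a recent account). In these derivations the exchange symmetry of baby universes comes from third quantization or from the sum over geometries.

It has been less clear whether anything else is possible. Polchinski and Strominger noted that [3] does not cover processes of finite duration, and left open the consistency of Hawking's rule of tracing over each black hole separately. Giddings [9] argued, without claiming a proof, that repeatable information loss in a time $a$ costs an energy of order $1/a$. Unruh and Wald [10], Oppenheim and Reznik [11] and Nikolić [12] described ways around [3]. Marolf [13] derived unitarity from the boundary character of the Hamiltonian, assuming that it generates the evolution of the boundary observables. We make no such assumption.

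Let us be explicit about what is assumed. Initial and final states belong to a separable bosonic Fock space $\mathcal F$ with vacuum $\Omega$. The one-particle energy has absolutely continuous spectrum, and $T(a)=e^{-iHa}$ is the free time translation. The theory is a completely positive, trace-preserving map $\Lambda$ from initial to final density matrices. The dimension of spacetime is arbitrary. Positivity of $H$ is never used, so everything below also holds with momentum in place of energy and distance in place of time.

Consider first a single event. By Stinespring's theorem [14] there are a Hilbert space $\mathcal E$ and an isometry $V:\mathcal F\to\mathcal F\otimes\mathcal E$ with $\Lambda(X)=\mathrm{Tr}_{\mathcal E}\,VXV^\dagger$. In Strominger's model $\mathcal E$ is the space of baby universes. Here it is only a device, and any choice will do. Operators on $\mathcal F$ are understood to act trivially on $\mathcal E$. Condition 3) says

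$$V^\dagger T(a)V=T(a)\qquad\text{for all }a. \tag{2}$$

We use the following standard fact repeatedly. For an isometry $V$ and a unitary $U$,

$$V^\dagger UV\Psi=U\Psi\quad\Longrightarrow\quad UV\Psi=VU\Psi , \tag{3}$$

because $\|UV\Psi-VU\Psi\|^2=2\|\Psi\|^2-2\,\mathrm{Re}\langle U\Psi,V^\dagger UV\Psi\rangle$. In particular eq. (2) gives $T(a)V=VT(a)$.

Next consider several events. Let $e_0=\Omega,e_1,e_2,\ldots$ be the occupation-number basis built on an orthonormal basis of wave packets. For states with finitely many particles, let $\psi\times\phi$ be the state obtained by applying the creation operators of both to $\Omega$. A *schedule* $t=(t_1,\ldots,t_N)$ is a list of time slots, and its *gap* is the smallest distance between two of them. For a multi-index $n=(n_1,\ldots,n_N)$ put

$$|n;t\rangle=T(t_1)e_{n_1}\times\cdots\times T(t_N)e_{n_N}.$$

Slot $k$ is *empty* if $n_k=0$. For fixed $n$ these vectors are bounded uniformly in $t$. Overlaps of wave packets vanish at large time separation by the Riemann–Lebesgue lemma, so Wick's theorem gives two facts.

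(a) As the gap tends to infinity, $\langle m;t|n;t\rangle\to\delta_{mn}$.

(b) If $p'\neq0$, then $e_p\times T(a)e_{p'}$ tends weakly to zero as $|a|\to\infty$. In particular, the only vectors fixed by all $T(a)$ are multiples of $\Omega$.

As in [1], the whole series is treated as one experiment and the same $\Lambda$ is applied to it. Its amplitudes are the vectors

$$v_t(m|n)=\big(\langle m;t|\otimes 1\big)\,V\,|n;t\rangle\in\mathcal E .$$

The observable quantities are their inner products,

$$\langle m;t|\,\Lambda\big(|n;t\rangle\langle n';t|\big)\,|m';t\rangle=\big\langle v_t(m'|n'),\,v_t(m|n)\big\rangle . \tag{4}$$

We do not assume that these converge. They are bounded, so any sequence of schedules with gap tending to infinity has a subsequence along which all of them converge. The limit is a positive kernel, and hence the Gram matrix of vectors $v(m|n)$ in some Hilbert space. Writing $e_n=e_{n_1}\otimes\cdots\otimes e_{n_N}$, define

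$$V_N\,e_n=\sum_m e_m\otimes v(m|n).$$

By (a) and Bessel's inequality, $V_N$ is a contraction defined on $\mathcal F^{\otimes N}$. We call it a *limit*, and write $\Lambda_N$ for the map on density matrices that it defines. The probabilities in eq. (1) are those of $\Lambda_N(|A\rangle\langle A|^{\otimes N})$.

Setting $m_k=n_k=0$ outside a set $I$ of slots gives a limit $V_I$, which describes the experiments in $I$ performed alone. The precise form of condition 1) is that

$$V_N^\dagger\,O\,V_N=\big(V_I^\dagger\,O\,V_I\big)\otimes 1 \tag{5}$$

for every limit, every nonempty $I$, and every bounded operator $O$ on the slots in $I$. We can now state the result. We write $S_{pq}=\langle e_p|S|e_q\rangle$.

**Theorem.** *Conditions 1) and 3) hold if and only if there is a probability measure $\mu$ on the isometries $S$ of $\mathcal F$ that commute with $T(a)$ and fix $\Omega$, such that*

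$$\Lambda(X)=\int d\mu\; SXS^\dagger \tag{6}$$

*and, for all $N$, $m$ and $n$, as the gap tends to infinity,*

$$\int d\mu\;\Big|\langle m;t|S|n;t\rangle-\prod_{k=1}^N S_{m_kn_k}\Big|^2\to0 . \tag{7}$$

*The measure is unique, and every limit is given by*

$$\Lambda_N(X)=\int d\mu\;S^{\otimes N}X\,S^{\dagger\otimes N}. \tag{8}$$

*Condition 2) holds as well if and only if $\mu$ is concentrated on one $S$.*

Eq. (7) is cluster decomposition for the individual S-matrices, in the mean-square sense. Eq. (8) says that the same $S$ governs all repetitions, which is the defining property of an α-parameter.

One direction is immediate. Given (6) and (7), take $\mathcal E=L^2(\mu)$ and let $V\psi$ be the function $S\mapsto S\psi$. Eq. (2) holds because each $S$ commutes with $T(a)$. By (7), $V_N\Psi$ is the function $S\mapsto S^{\otimes N}\Psi$. This gives (8), and it gives (5) because $S^\dagger S=1$.

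For the other direction assume (2) and (5). Since $T(a)V=VT(a)$, the vector $v_t(m|n)$ is unchanged when the whole schedule is translated. For a single slot it is therefore independent of time, and the corresponding limit is $V$ itself. Eq. (5) with $O=1$ then shows that $V_N$, and hence every $V_I$, is an isometry.

*The first step is to move an event into an empty slot.* Take two slots a time $a$ apart, and let one of them be initially empty. Translation invariance gives

$$v_t(p,p'|q,0)=\big(\langle e_p\times T(a)e_{p'}|\otimes1\big)Ve_q ,$$

$$v_t(p',p|0,q)=\big(\langle e_p\times T(-a)e_{p'}|\otimes1\big)Ve_q .$$

For $p'=0$ these are equal. For $p'\neq0$ both tend to zero in norm by (b), since the map $\psi\mapsto(\langle\psi|\otimes1)Ve_q$ is Hilbert–Schmidt and so compact. Every two-slot limit therefore satisfies $v(p,p'|q,0)=v(p',p|0,q)$.

Let $U_{jk}$ exchange slots $j$ and $k$, and let $I=\{j,k\}$. We have shown that $U_{jk}V_I\Psi=V_IU_{jk}\Psi$ when one of the two slots is empty in $\Psi$. Hence $V_I^\dagger U_{jk}V_I\Psi=U_{jk}\Psi$ for such states. Eq. (5) with $O=U_{jk}$ carries this identity over to $V_N$, whatever the other slots contain. By (3),

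$$U_{jk}V_N\Psi=V_NU_{jk}\Psi\qquad\text{if slot $j$ or slot $k$ is empty in }\Psi . \tag{9}$$

*The second step is to exchange two events.* Consider a limit with one extra slot $l=N+1$, and a state $\Psi$ in which that slot is empty. We have

$$U_{jk}=U_{kl}\,U_{jk}\,U_{jl}.$$

Read from the right, this moves the contents of $j$ to $l$, then $k$ to $j$, then $l$ to $k$. Each move is into an empty slot, so (9) applies to each. (Levin and Wen [15] use a similar sequence of hops to determine the statistics of lattice excitations.) It follows that $U_{jk}V_{N+1}\Psi=V_{N+1}U_{jk}\Psi$, even when slots $j$ and $k$ are both occupied.

Transpositions generate all permutations $\pi$ of the first $N$ slots. We conclude that, as the gap tends to infinity,

$$\big\|v_t(\pi m|\pi n)-v_t(m|n)\big\|\to0 . \tag{10}$$

Otherwise we could take a sequence of schedules along which this norm stays away from zero, add a distant empty slot, and extract a limit contradicting what was just shown. Eq. (10) says that whatever carries off the information obeys Bose statistics. The exchange term found in [1] is thus present in every theory obeying 1) and 3).

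*The third step is to show that the amplitudes converge.* Let $s$ and $t$ be two schedules of $N$ slots. Translate $s$ so far that the combined schedule $w=(t,s+L)$ has gap no smaller than the lesser of their gaps. Then

$$v_t(m|n)=v_w(m,0|n,0),\qquad v_s(m|n)=v_w(0,m|0,n),$$

where $0$ stands for $N$ empty slots. The right sides differ by a permutation. By (10), $\|v_t(m|n)-v_s(m|n)\|\to0$ as both gaps grow. So $v_t(m|n)$ converges in $\mathcal E$ itself to a permutation-symmetric $v(m|n)$. There is only one $\Lambda_N$ for each $N$.

*The fourth step is to construct the measure.* We use the bosonic quantum de Finetti theorem [16]. It states that if $\mathcal K$ is a separable Hilbert space, and $\omega_N$ are density matrices on the symmetric subspaces of $\mathcal K^{\otimes N}$ with $\mathrm{Tr}_N\,\omega_N=\omega_{N-1}$, then

$$\omega_N=\int d\nu(\xi)\,|\xi\rangle\langle\xi|^{\otimes N} \tag{11}$$

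for a unique phase-invariant probability measure $\nu$ on the unit sphere of $\mathcal K$. We pass from states to maps as Fuchs, Schack and Scudo do [17].

Let $\mathcal K=\mathcal F\otimes\mathcal F$, the second factor being a spectator. Fix a unit vector $\gamma=\sum_qc_q\,e_q\otimes e_q$ with every $c_q>0$, and put

$$\omega_N=(\Lambda_N\otimes\mathrm{id})\big(|\gamma\rangle\langle\gamma|^{\otimes N}\big).$$

This is the reduced state of the vector

$$\sum_{m,n}c_{n_1}\cdots c_{n_N}\,(e_{m_1}\otimes e_{n_1})\otimes\cdots\otimes(e_{m_N}\otimes e_{n_N})\otimes v(m|n),$$

so it lives on the symmetric subspace. The partial traces are consistent by (5). Thus (11) applies.

Let $r(\xi)$ be the reduced state of $\xi$ on the spectator. Since $V_1$ and $V_2$ are isometries,

$$\int d\nu\;r(\xi)=r(\gamma),\qquad\int d\nu\;r(\xi)\otimes r(\xi)=r(\gamma)\otimes r(\gamma).$$

Every matrix element of $r(\xi)$ therefore has zero variance, and $r(\xi)=r(\gamma)$ almost everywhere. If we write $\xi=\sum_qc_q\,s_q\otimes e_q$, this says that the $s_q$ are orthonormal. So $Se_q=s_q$ defines an isometry, and $\xi=(S\otimes1)\gamma$. Taking spectator matrix elements of (11) gives eq. (8) for $X=|e_n\rangle\langle e_{n'}|$, and by continuity for all $X$. Eq. (6) is the case $N=1$.

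Now apply (2) and (3) to the dilation $\mathcal E=L^2(\nu)$. They give $T(a)Se_q=ST(a)e_q$ almost everywhere, for all $q$ and all rational $a$. By continuity, almost every $S$ commutes with every $T(a)$. By (b), $S\Omega$ is then a phase times $\Omega$. We remove this phase, which does not affect (8), and let $\mu$ be the resulting distribution of $S$.

Any measure with properties (6) and (7) yields the same $\Lambda_N$, and hence the same distribution for the ray of $(S\otimes1)\gamma$. This ray determines $S$ once $S\Omega=\Omega$ is imposed. So $\mu$ is unique.

*The fifth step is clustering.* Work with $\mathcal E=L^2(\mu)$, so that $v_t(m|n)$ is the function $\langle m;t|S|n;t\rangle$. By the third step it converges in $L^2(\mu)$ to a function $f(m|n)$. Put $g(m|n)=\prod_kS_{m_kn_k}$. By (8), the families $f$ and $g$ have the same Gram matrix.

Each function $S_{pq}$ belongs to both families, with the same index $(p,0,\ldots,0|q,0,\ldots,0)$. Hence $f(m|n)-g(m|n)$ is orthogonal to every $S_{pq}$. But $f(m|n)$ is a limit of matrix elements of $S$, so it lies in the closed span of the $S_{pq}$. Dropping the indices, we have $\langle f,g\rangle=\|f\|^2=\|g\|^2$, and so $f=g$. This is eq. (7).

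Finally, apply the test used in [1], in which the same final state $B$ is selected twice. Let $p_S=|\langle B|S|A\rangle|^2$. Eq. (8) gives

$$P(A;B,B)=P(A;B)^2+\int d\mu\,\big(p_S-P(A;B)\big)^2 . \tag{12}$$

If eq. (1) holds, $p_S$ is almost everywhere constant, simultaneously for a countable dense set of pairs $A,B$. The map $X\mapsto SXS^\dagger$ is then almost everywhere constant, and taking $X=|\psi\rangle\langle\Omega|$ shows that $S$ is too. Conversely, a single $S$ in (8) gives (1). This completes the proof.

In Strominger's model Susskind found $P(A;B,B)=P(A;B)^2\pm P(A;B)^2$. Eq. (12) shows that under 1) and 3) the correction is never negative, and that it always measures ignorance of fixed couplings. Each $S$ is an isometry, so it preserves purity and all information. Almost every $S$ is also onto precisely when $\sum_q\Lambda(|e_q\rangle\langle e_q|)=1$, since this sum equals $\int d\mu\,SS^\dagger$.

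The theorem also answers the question about energy left open in [5]. A version of Hawking's rule that treats distant events by independent copies of one map has $\Lambda_N=\Lambda^{\otimes N}$, so it obeys 1) and 2). If it conserves energy, it loses no information.

One may try to rescue information loss by letting energy conservation fail only rarely. This does not work. Drop condition 3), and suppose only that $\Lambda$ is covariant, $\Lambda(TXT^\dagger)=T\Lambda(X)T^\dagger$. Take $\mathcal E$ to be the closed span of the single-event amplitudes $v(p|q)=(\langle e_p|\otimes1)Ve_q$. Uniqueness of this minimal dilation gives a continuous unitary group $W(a)=e^{-iH_{\mathcal E}a}$ with

$$VT(a)=\big(T(a)\otimes W(a)\big)V .$$

Thus $H_{\mathcal E}$ is the energy that goes missing.

*If two distant events factorize, $\Lambda_2=\Lambda\otimes\Lambda$, then the probability that $H_{\mathcal E}=0$ in an experiment with pure initial state $A$ is at most the largest eigenvalue of $\Lambda(|A\rangle\langle A|)$.*

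To see this, take $t=(0,a)$. Then $v_t(p',0|q',0)=v(p'|q')$ and $v_t(0,p|0,q)=W(a)v(p|q)$. Put $\eta=v(0|0)$. Factorization of (4) gives

$$\big\langle v(p'|q'),W(a)\,v(p|q)\big\rangle\to\big\langle v(p'|q'),\eta\big\rangle\big\langle\eta,v(p|q)\big\rangle .$$

So $W(a)$ tends weakly to $|\eta\rangle\langle\eta|$, and the kernel of $H_{\mathcal E}$ has dimension at most one. Its probability cannot exceed the largest eigenvalue of the reduced state of $VA$ on $\mathcal E$. By the Schmidt decomposition that is also the largest eigenvalue of $\Lambda(|A\rangle\langle A|)$, which proves the claim. For thermal Hawking radiation this eigenvalue is exponentially small, so nearly every evaporation would violate energy conservation.

One may instead hope that the violation is small in size. This can be bounded at finite separation, using only two identically prepared events. Neither covariance nor condition 1) is needed.

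Let $h_0$ be a one-particle subspace such that $h_0$, $T(a)h_0$ and $T(2a)h_0$ are mutually orthogonal. Hawking's wave packets [18], with frequency bins of width $2\pi/a$, supply such subspaces. Let $A$ be a unit vector in the Fock space over $h_0$, and let $z=|\langle\Omega|A\rangle|^2$. Let $\sigma_1$ be the final state produced by $A$. Let $\sigma_2$ be the final state produced by $A\otimes A$, the second copy being translated by $a$. For any density matrix $\rho$ on the Fock space over $h_0$, with largest eigenvalue $\lambda$, define

$$\epsilon_1=\|\sigma_1-\rho\|_1,\qquad\epsilon_2=\|\sigma_2-\rho\otimes\rho\|_1 .$$

These are small if each event stays within its slot and the two are independent. For each of the two experiments, let $\delta E_j$ be the infimum of the mean of $|E'-E|$ over all joint distributions whose marginals are the initial and final energy distributions. *Then*

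$$a\,(\delta E_1+\delta E_2)\;\ge\;z\,(1-\lambda)-\epsilon_1-\epsilon_2 . \tag{13}$$

For the proof, note that on the three slots $T(a)(\psi\otimes\phi\otimes\Omega)=\Omega\otimes\psi\otimes\phi$. The expectation value of $T(a)$ in a state $\rho\otimes\rho'$ of the first two slots is therefore $\langle\Omega|\rho'\rho|\Omega\rangle$. It equals $z$ in both initial states. Since $|e^{-iE'a}-e^{-iEa}|\le a|E'-E|$, scattering changes it by at most $a\,\delta E_j$. Hence

$$\langle\Omega|\rho|\Omega\rangle\le z+a\,\delta E_1+\epsilon_1,\qquad\langle\Omega|\rho^2|\Omega\rangle\ge z-a\,\delta E_2-\epsilon_2 .$$

Combining these with $\rho^2\le\lambda\rho$ and $\lambda\le1$ gives (13).

If $A$ is an equal superposition of a stable vacuum and a state that evaporates into highly mixed radiation, then $z(1-\lambda)$ is close to $1/4$. Eq. (13) is thus a rigorous form of the relation proposed by Giddings [9].

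The power of $a$ cannot be improved in this generality. Take particles on a line, with momentum in the role of $H$ and $h_0=L^2([0,a/2])$. Multiply every wave function by $e^{i\theta(x/a)}$, and average over a nonzero smooth stationary Gaussian process $\theta$ whose covariance vanishes beyond distance $1/2$. Let $A$ be an equal superposition of $\Omega$ and a smooth packet scaled with $a$. Then $\epsilon_1=\epsilon_2=0$ for $\rho=\sigma_1$, the eigenvalue $\lambda<1$ is independent of $a$, and scaling gives $\delta E_j\propto1/a$. For slow evaporation the required violation is tiny, in agreement with [10]. The conflict is with an exact conservation law.

A last possibility is to keep conservation exact and ask for independence only when the states have definite particle number. In one dimension this can be done. Take particles on a line in two colors, red and blue. Let $\Pi_c$ project onto the states whose colors, read from left to right, spell the word $c$, and put

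$$\Lambda(X)=\sum_c\Pi_cX\Pi_c . \tag{14}$$

Each $\Pi_c$ commutes with translations, so momentum is exactly conserved. On states with definite particle numbers in disjoint intervals the word splits uniquely, and $\Lambda$ acts independently on each interval. Each particle prepared in an equal superposition of colors acquires one bit of entropy, however often the experiment is repeated. This model amounts to labeling baby universes by their order.

What fails is condition 1). A red particle in a superposition of the first and third slots stays coherent if the second slot is empty, and decoheres if a blue particle is placed there. So condition 1) cannot be omitted from the theorem, even if it is replaced by independence for states of definite particle number.

With two or more space dimensions, conservation of angular momentum closes this escape. Let $T(L)$ now denote translation along an axis. Let $R$ be the rotation by $\pi$ about a perpendicular axis, so that $R^2=1$ and $RT(L)=T(-L)R$. For any state $A$ with finitely many particles, the double experiment $T(L)A\times T(-L)RA$ is invariant under $R$. If the distribution of angular momentum is conserved, its final state $\sigma$ obeys $R\sigma=\sigma$.

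Put $b_{pq}=T(L)e_p\times T(-L)Re_q$, so that $Rb_{pq}=b_{qp}$. Independence of the two outcomes means that, for some density matrix $\rho$,

$$\langle b_{pq}|\sigma|b_{p'q'}\rangle\to\rho_{pp'}\,\rho_{qq'}\qquad\text{as }L\to\infty .$$

The left side is symmetric in $p$ and $q$, so $\rho_{pp'}\rho_{qq'}=\rho_{qp'}\rho_{pq'}$. Setting $p'=p$ and $q'=q$ and summing gives $\mathrm{Tr}\,\rho^2=1$. The outcome is pure. This argument uses one pair of experiments, and no superposition with the vacuum.

These results assume a Fock space of asymptotic states, so the infrared sectors of four-dimensional gravity would need separate treatment. They do not say how information leaves a black hole, or whether $\mu$ is concentrated on one point in nature. Within that scope they settle the status of the wormhole interpretation mentioned at the end of [1]: it is the only form that information loss can take when energy is conserved and experiments are reproducible. Its rule for an ordinary observer is eq. (8), in which $S$ is a fixed unknown to be measured and $\mu$ is the prior.
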